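\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathcal N}
\newcommand{\e}{\epsilon}
\newcommand{\oo}{\mathfrak o}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Local distribution beyond Diophantine frequencies]{Exact local distribution of the almost Mathieu spectral measure beyond Diophantine frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the local distribution of the density of states of the subcritical almost Mathieu operator, at every energy and every small scale, whenever $2\beta(\alpha)<|\ln\lambda|$. For $\beta(\alpha)=0$ the same formula governs the spectral measure at every phase. This extends the Diophantine theorem of Li, You and Zhou, and we show that $\beta(\alpha)=0$ is the exact arithmetic condition for their dimension formulas. We also prove that the integrated density of states is H\"older continuous if $|\ln\lambda|>2\beta(\alpha)$, and is not if $|\ln\lambda|<2\beta(\alpha)$.
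\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The small-scale behaviour of a measure $\mu$ near a point $E$ is summarized by its lower and upper local dimensions,
\[
\underline D\mu(E)=\liminf_{\e\to0}\frac{\ln\mu(E-\e,E+\e)}{\ln\e},\qquad
\overline D\mu(E)=\limsup_{\e\to0}\frac{\ln\mu(E-\e,E+\e)}{\ln\e}.
\]
We study them for the almost Mathieu operator
\[
(H_\theta u)_n=u_{n+1}+u_{n-1}+2\lambda\cos2\pi(\theta+n\alpha)u_n,\qquad \lambda>0,\ \alpha\notin\mathbb Q .
\]
Let $\Sigma$ be its spectrum and $\mu_\theta$ the sum of the spectral measures of $\delta_0$ and $\delta_1$. Let $\nu=\frac12\int\mu_\theta\,d\theta$ be the density of states, and $\N$ its distribution function (IDS). With $\|\cdot\|$ the distance to $\Z$ and $q_n$ the continued fraction denominators of $\alpha$, put
\[
L=|\ln\lambda|,\quad \beta=\limsup_{n\to\infty}\frac{\ln q_{n+1}}{q_n},\quad d_k=\|\N(E)-k\alpha\|,\quad \delta=\limsup_{|k|\to\infty}\frac{-\ln d_k}{|k|}.
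\]

For $\lambda<1$ and Diophantine $\alpha$, Li, You and Zhou \cite{LYZ} computed the local distribution of $\mu_\theta$ in terms of the $d_k$, using the almost reducibility theory of \cite{GYZ}. They asked for the exact arithmetic condition on $\alpha$ under which their description holds. Later work gave a multifractal analysis \cite{CLWZ} and, for Diophantine frequencies, square-root envelopes for the density \cite{WZ}. The present paper addresses the arithmetic question.

\subsection{Exact local distribution: the case $\beta=0$}

\begin{theorem}\label{T1}
Let $0<\lambda<1$ and $\beta=0$. As $\e\to0$, uniformly in $E\in\Sigma$ and $\theta\in\R$,
\begin{equation}\label{f0}
\mu_\theta(E-\e,E+\e)=\e^{1+o(1)}\,\sup_{k\in\Z}\frac{\lambda^{|k|}}{d_k+\sqrt{\e\lambda^{|k|}}}.
\end{equation}
In particular,
\begin{equation}\label{dims}
(\underline D\mu_\theta(E),\overline D\mu_\theta(E))=
\begin{cases}
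\big(\frac{\delta}{\max\{2\delta-L,\,\delta\}},\,1\big),&\N(E)\notin\alpha\Z+\Z,\\
(\frac12,\frac12),&\N(E)\in\alpha\Z+\Z,
\end{cases}
\end{equation}
where the fraction is read as $1$ if $\delta=0$ and as $\frac12$ if $\delta=\infty$. The same holds for $\nu$.
\end{theorem}

For Diophantine $\alpha$, \eqref{dims} is \cite[Theorem 1.1]{LYZ}, and \eqref{f0} is a closed form of the exponent in \cite[Theorem 1.2]{LYZ}.

\subsection{Exact local distribution: the case $\beta>0$}
When $\beta>0$, the weight $\lambda^{|k|}$ must be corrected, and several resonances can act at the same scale. For $k\ne0$ choose $n$ with $q_n\le2|k|<q_{n+1}$, and write $|k|=mq_n+r$ with $m\geq1$ and $-q_n/2\le r<q_n/2$. Put $S=\ln(q_{n+1}/|k|)$ and $[x]_S=\max\{-S,\min\{x,S\}\}$. Define $h_0=1$ and
\begin{equation}\label{hk}
h_k=\min\big\{1,\ \lambda^{|k|}e^{(2m-1)S+[Lr]_S}\big\},\qquad
\Phi_E(t)=t\prod_{k\in\Z}\min\Big\{1,\frac{t+d_k}{h_k}\Big\}.
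\end{equation}
If $2\beta<L$, the $h_k$ decay exponentially, so $\Phi_E$ is continuous and increasing.

\begin{theorem}\label{T2}
Let $0<\lambda<1$ and $2\beta<L$, and let $\tau$ solve $\Phi_E(\tau)=\e$. As $\e\to0$, uniformly in $E\in\Sigma$ and $\theta\in\R$,
\[
\nu(E-\e,E+\e)=\tau\,\e^{o(1)},\qquad \mu_\theta(E-\e,E+\e)\le\tau\,\e^{o(1)}.
\]
Thus $\underline D\nu(E)$ and $\overline D\nu(E)$ are the lower and upper limits of $\ln t/\ln\Phi_E(t)$ as $t\to0$.
\end{theorem}

\subsection{Sharp transition for H\"older continuity}

\begin{theorem}\label{T3}
Let $\lambda>0$ and let $\alpha$ be irrational.
\begin{enumerate}
\item If $L>2\beta$, then $\N$ is H\"older continuous with every exponent below $1/2$. For $\lambda<1$ the same holds for the distribution function of $\mu_\theta$, uniformly in $\theta$.
\item If $L<2\beta$, then $\underline D\nu(\max\Sigma)=0$. In particular, $\N$ is not H\"older continuous.
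\end{enumerate}
\end{theorem}

The exponent $1/2$ was obtained for the IDS with $\beta=0$ in \cite{A1}. For spectral measures it was obtained in \cite{AJ3} in the Diophantine case, and in \cite{LY} when $\beta$ is small compared with $L$. Han and Schlag \cite{HS} proved H\"older continuity of the IDS for general analytic potentials, under a condition that here reads $L>4\beta$. Avila, Last, Shamis and Zhou \cite{ALSZ} disproved it for $L<2\beta/3$. Theorem \ref{T3} closes the interval between these two bounds, apart from one point. The line $L=2\beta$ is also the localization threshold for completely resonant phases, by Liu \cite{L1,L2}.

\subsection{Optimality of the arithmetic condition}

\begin{theorem}\label{T4}
Let $0<\lambda<1$ and $0<2\beta<L$. Then some $E\in\Sigma$ with $\N(E)\notin\alpha\Z+\Z$ has $\overline D\nu(E)\le1-\beta/L$.
\end{theorem}

Theorems \ref{T1}, \ref{T3}(2) and \ref{T4} answer the question of \cite{LYZ}: \emph{the formulas \eqref{f0} and \eqref{dims} hold for $\nu$, at all $E\in\Sigma$ and all $0<\lambda<1$, if and only if $\beta=0$}. The same is true of \eqref{f0} for $\mu_\theta$, uniformly in $\theta$. If $\beta>0$, the formulas fail for every $\lambda\in(0,1)$ except possibly $\lambda=e^{-2\beta}$.

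\begin{remark}
We leave the line $L=2\beta$ open. For $\beta>0$ our lower bound concerns $\nu$, not each $\mu_\theta$. Our estimates carry a factor $\e^{o(1)}$, so they do not extend the loss-free upper bounds in parts (2) and (3) of \cite[Theorem 1.2]{LYZ}.
\end{remark}

\subsection{Ideas of the proof}
We use no KAM scheme. At a complex energy the dual operator has an exact eigenvector, whose phase is the complex rotation number. Lagrange interpolation, as in \cite{J,AJ1}, shows that this vector can be large only near resonant sites. Eliminating all other sites leaves a chain of blocks with on-site terms $(\xi+js)^2-Z(z)$ and effective coupling $\lambda^q$, where $s=\|q\alpha\|$. The chain is perturbative when $\lambda^q$ is much smaller than $s^2$, which explains the threshold. Solving it gives the Lyapunov exponent at $E+i\e$.

The need to keep track of small numerators at resonant sites comes from \cite{JL,L1}. The passage to lower bounds on measures is the dislocation argument of \cite{LYZ}. Theorem \ref{T3}(2) rests, like \cite{ALSZ}, on a lower bound for the Lyapunov exponent extremely close to the spectrum. We obtain that bound from a ground state representation of the dual operator.

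\section{Preliminaries}

Until Section \ref{S6} we assume $0<\lambda<1$ and $2\beta<L$. The letters $c,C$ denote positive constants.

\subsection{The complex rotation number}
The Lyapunov exponent $\gamma(z)=\int\ln|z-E'|\,d\nu(E')$ vanishes on $\Sigma$ when $\lambda\le1$ \cite{BJ}. For $\Im z>0$ put
\[
w(z)=\frac i{2\pi}\int\ln(z-E')\,d\nu(E').
\]
Then $\Im w=\gamma/2\pi$, and $w$ has the boundary value $w(E)=(\N(E)-1)/2$ at $E\in\Sigma$.

\begin{lemma}\label{cone}
On bounded sets, $\Im w(z)\ge c\Im z$. For $E\in\Sigma$, the function $t(y)=\Im w(E+iy)$ increases, $t(y)/y$ does not increase, and
\[
|\Re w(E+iy)-w(E)|\le t(y).
\]
\end{lemma}
\begin{proof}
The formula for $\gamma$ shows that $t$ increases. The statements about $\Im w/\Im z$ hold for every positive harmonic function. Since $\N$ is monotone, the boundary values of $\arg(w-w(E))$ lie in $[0,\frac\pi2]$ to the right of $E$ and in $[\frac\pi2,\pi]$ to the left. By the Poisson formula, this argument lies in $[\frac\pi4,\frac{3\pi}4]$ at $E+iy$.
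\end{proof}

\subsection{Aubry duality}
The dual operator is
\[
(\hat H_x\chi)_n=\lambda(\chi_{n+1}+\chi_{n-1})+2\cos2\pi(x+n\alpha)\chi_n .
\]
For real $x$ its spectrum is $\Sigma$. A \emph{solution at $(x,z)$} solves $\hat H_x\chi=z\chi$. It is \emph{peaked} if $|\chi_n|\le\chi_0=1$ for all $n$. Every $E\in\Sigma$ has a peaked solution with real $x$ \cite[Theorem 3.3]{AJ2}. The reflection $n\mapsto k-n$ replaces $x$ by $-x-k\alpha$.

Let $P(n_1,n_2)=P_x(n_1,n_2;z)$ be the determinant of $z-\hat H_x$ on the box $n_1<n<n_2$, with $P(n,n+1)=1$ and $P(n,n)=0$. By Cramer's rule, every solution satisfies
\begin{equation}\label{G}
P(n_1,n_2)\chi_n=\lambda^{n-n_1}P(n,n_2)\chi_{n_1}+\lambda^{n_2-n}P(n_1,n)\chi_{n_2}.
\end{equation}
The dual Lyapunov exponent equals $L$ on $\Sigma$. The uniform upper bound over a uniquely ergodic base \cite{F} and compactness give, for each $\eta>0$ and all $\lambda\le1$,
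\begin{equation}\label{up}
|P(n_1,n_2)|\le C_\eta e^{\eta(n_2-n_1)}\quad\text{if $\operatorname{dist}(z,\Sigma)$ and $|\Im x|$ are small enough.}
\end{equation}

\begin{lemma}\label{bloch}
For $\Im z>0$ there is an analytic $1$-periodic function $u$, with no real zeros and winding number $0$, such that $\psi_m=e^{2\pi imw(z)}u(\theta+m\alpha)$ solves $H_\theta\psi=z\psi$. Its Fourier coefficients $\varphi$ form a solution at $(w(z),z)$.
\end{lemma}
We call $\varphi$ the \emph{Bloch vector}.
\begin{proof}
By \cite{A2}, the Lyapunov exponent of the Schr\"odinger cocycle on the line $\Im\theta=\eta$ is convex in $\eta$, with slopes in $2\pi\Z$. Where it is positive and locally affine, the cocycle is uniformly hyperbolic. The exponent is even in $\eta$ and equals $2\pi|\eta|-L$ for large $|\eta|$, so it is $\max\{\gamma(z),2\pi|\eta|-L\}$. Hence the stable direction is holomorphic near the strip $|\Im\theta|\le L/2\pi$.

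Span it by a nowhere vanishing periodic holomorphic vector $Y(\theta)$, proportional to $(\psi_1,\psi_0)$. The cocycle sends $Y(\theta)$ to $b(\theta)Y(\theta+\alpha)$. The component $Y_2$ has no real zeros, and we may assume that it has winding number $0$. For real $\theta$, the ratio $\psi_1/\psi_0$ lies in the lower half-plane, and its logarithm has mean $2\pi iw$ by the complex Thouless formula \cite{JM}. So $\ln b$ is periodic and holomorphic in the strip, with mean $2\pi iw$. As $\beta<L$, we can solve $f(\theta+\alpha)-f(\theta)=\ln b(\theta)-2\pi iw$ with $f$ analytic. Take $u=e^fY_2$.
\end{proof}

\subsection{Arithmetic resonances}\label{scales}
To prove a uniform asymptotic statement, it suffices to show that every sequence of data has a subsequence along which it holds. We therefore work with sequences, omit their index, and pass to subsequences freely.

Let $K\to\infty$ and let $M$ be a large constant. Let $q\le MK<q'$ be consecutive denominators. Write $q\alpha\equiv\tilde s\pmod 1$ with $|\tilde s|=s=\|q\alpha\|$, so that $1/(2q')\le s\le1/q'$. There are two cases.
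\begin{itemize}
\item \emph{Type I}: $\ln(q'/K)=o(q)$. Put $N=K$ and $R=MK$.
\item \emph{Type II}: $\ln(q'/K)\ge cq$. Put $N=R=q$.
\end{itemize}
If $\beta=0$, only Type I occurs.

We write $X\lesssim Y$ if $|X|\le e^{o(N)}|Y|$, and $X\approx Y$ if also $Y\lesssim X$. We write $X\ll Y$, or $X=\oo(Y)$, if $|X|\le e^{-cN}|Y|$. Along a subsequence, either $X\ll Y$ or $Y\lesssim X$. In Type II,
\begin{equation}\label{key}
Ks\ll1,\qquad \lambda^q\ll s^2 .
\end{equation}

A \emph{unit} is an analytic function that is $\approx1$ on its domain. Suppose an analytic function is $\lesssim1$ on a polydisc of radius $\rho$ and $\approx1$ at the centre. By Cauchy's estimates it is constant up to a factor $1+o(1)$ on a smaller polydisc of radius $\approx\rho$. We shrink polydiscs in this way without comment.

All energies and phases below satisfy $\operatorname{dist}(z,\Sigma)\to0$ and $\Im x\to0$.

\begin{lemma}\label{sigma}
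There is $\sigma=o(N)$, with $\sigma\geq\ln N$, such that:
\begin{enumerate}
\item $|P(n_1,n_2)|\le e^\sigma$ if $n_2-n_1\le3R$, also within distance $1/N$ of the energies and phases considered;
\item $\|j\alpha\|\ge e^{-\sigma}$ for $0<|j|<R$;
\item for $y\in\R$ and every interval $I\subset\Z$ with $|I|\le R/2$, the product $\prod_{j\in I}|2\sin\pi(y+j\alpha)|$ with its smallest factor omitted lies in $[e^{-\sigma},e^\sigma]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from \eqref{up}. In (2), the lower bound is $s\approx1$ in Type I and $1/(2q)$ in Type II.

In (3), unique ergodicity gives the upper bound $e^{o(N)}$ for every interval of length at most $R$. So for the lower bound we may enlarge $I$ to $J=\lfloor R/q\rfloor$ consecutive intervals of length $q$. By \cite[Lemma 9.7]{AJ1}, the product over each of them, with its smallest factor omitted, is at least $q^{-C}$. This settles Type II, where $J=1$. In Type I the $J$ omitted points are $s$-separated. All but the smallest of their factors have product at least $(2s)^{J-1}(J-1)!\ge(Js/e)^{J-1}=e^{-o(q)J}$.
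\end{proof}

Since $|\sin\pi y|\ge|\sin\pi\Re y|$, the lower bound in (3) also applies to complex $y$.

\begin{lemma}\label{H}
The weights $h_k$ have the following properties.
\begin{enumerate}
\item $h_k\le e^{-c|k|}$ for large $|k|$.
\item $h_k\approx\lambda^{|k|}$ for $|k|\le R/2$.
\item In Type II, $h_k\le se^{-c|k|}$ for $q/2\le|k|<q'/2$. For $|k|<q'/2$, a change of $k$ by $o(q)$ changes $\ln h_k$ by $o(q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use the notation of \eqref{hk}. For large $|k|$ we have $S\le(\beta+o(1))q_n<Lq_n/2$, and therefore
\[
-\ln h_k\ge(m-\tfrac12)(Lq_n-2S)+S .
\]
This gives (1) and the bound in (3). The exponent $(2m-1)S+[Lr]_S$ is continuous in $|k|\in[q/2,q'/2)$, has bounded slope, and vanishes at $q/2$. Together with (2), this gives the rest of (3).

For (2), note that $0\le\ln(h_k/\lambda^{|k|})\le4|k|S/q_n$ and $S\le\ln(R/|k|)+o(q_n)$ in this range. The resulting bound is $o(N)$ if $|k|=o(N)$. It is also $o(N)$ if $|k|\geq cN$, because then $q_n\to\infty$.
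\end{proof}

\section{Reduction to a chain of blocks}

\subsection{Two lemmas}

\begin{lemma}\label{lag}
There is $C_1=C_1(\lambda)$ with the following property. Suppose there is a peaked solution at $(x,z)$, with $\Im z\geq0$. Let $\sigma=o(\ell)$ and $C_1\ell\le R/4$. Let the Bloch vector at $z+ie^{-\ell}$ have its maximum at $n_\ell$, and put $x_\ell=w(z+ie^{-\ell})+n_\ell\alpha$.
\begin{enumerate}
\item Modulo $1$, $x$ is within $e^{-\ell/6}$ of $\pm x_\ell+j\alpha$ for some sign and some $|j|\le C_1\ell$.
\item Put $d(y)=\prod_\pm\min_{|j|\le2C_1\ell}\|y\pm x+j\alpha\|$. If $d(y)\ge e^{-\ell/7}$, there are $n_1,n_2$ with $\ell/L\le-n_1,n_2\le C_1\ell$ and $|P_y(n_1,n_2;z)|\ge e^{-O(\sigma)}d(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $m=\lceil3\ell/L\rceil$ and $p=3m+1$. At energy $z+ie^{-\ell}$, the determinant on $[j-p,j+p]$ at phase $y$ is $\mathcal P(2\cos2\pi(y+j\alpha))$. Here $\mathcal P$ is a polynomial of degree $2p+1$ with leading coefficient $-1$.

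Take $2p+2$ nodes $v=2\cos2\pi\vartheta$ in two families. The first has $\vartheta=x_\ell+j\alpha$ with $|j|\le2m+1$. The second has $\vartheta=y+j\alpha$ with $j\in I$, where $I=\pm\{1,\dots,2m+1\}$. By Lemma \ref{sigma}(2), we can choose the sign so that $\|2y+(j+j')\alpha\|\ge e^{-\sigma}/2$ for $j,j'\in I$. Lagrange's formula gives
\[
-1=\sum_v\frac{\mathcal P(v)}{\prod_{v'\ne v}(v-v')},\qquad |v-v'|=|2\sin\pi(\vartheta-\vartheta')|\,|2\sin\pi(\vartheta+\vartheta')|.
\]
Put $d_\ell(y)=\prod_\pm\min_{|j|\le C_1\ell}\|y\pm x_\ell+j\alpha\|$. By Lemma \ref{sigma}(3), the denominators are at least $e^{-O(\sigma)}d_\ell(y)$ on the second family. On the first family they are at least $e^{-O(\sigma)-\ell}d_\ell(y)$, because $\Im x_\ell\ge ce^{-\ell}$. On the first family we also have $|\mathcal P(v)|\le2e^{\sigma-3\ell}$, by \eqref{G} applied to the Bloch vector at its maximum.

If $d_\ell(y)\ge e^{-\ell}$, the first family therefore contributes $o(1)$. So some node of the second family has $|\mathcal P(v)|\ge e^{-O(\sigma)}d_\ell(y)$. After moving the energy back to $z$, we have in all cases a box of the required shape with
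\[
|P_y(n_1,n_2;z)|\ge e^{-O(\sigma)}d_\ell(y)-e^{-\ell/2}.
\]
For $y=x$ the left side is at most $2e^{\sigma-\ell}$, by \eqref{G}. Hence $d_\ell(x)\le e^{-\ell/3}$, which gives (1). By (1), $d_\ell(y)\ge d(y)/4$ when $d(y)\ge e^{-\ell/7}$, which gives (2).
\end{proof}

If $z=E\in\Sigma$, we may take $x$ real. Part (1) then gives
\begin{equation}\label{apr}
\Im w(E+ie^{-\ell})\le e^{-\ell/6}.
\end{equation}

\begin{lemma}\label{two}
Let $f(\omega,u)$ and $h(\omega,u)$ be analytic for $|\omega|,|u|<r_0$ and real for real arguments. Let $h$ be even in $\omega$ and zero-free. Assume $f\lesssim r_0$ and $h\ll r_0$. Assume also that $f\ll r_0$ and $\partial_\omega f\approx\partial_uf\approx1$ at the origin. Then, on a bidisc of radius $\approx r_0$,
\[
f(\omega,u)f(-\omega,u)-h^2=\mathrm{unit}\cdot\big(\omega^2-Q(u)^2+g^2\big).
\]
Here $Q$ is real-analytic, $Q'$ is a unit, and $g>0$ satisfies $g\approx h$ at some point of the bidisc.
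\end{lemma}
\begin{proof}
Rescale so that $r_0=1$. Write $f=f_0+\omega f_1$, with $f_0,f_1$ functions of $W=\omega^2$ and $u$. Then $f_1$ is a unit, and the left side is $f_1^2(p^2-W-h_1^2)$, where $p=f_0/f_1$ and $h_1=h/f_1$.

On a smaller bidisc, the $W$-derivative of the bracket is $-1+o(1)$. So its zero set is a graph $W=V(u)$. Along this graph $p$ is a real coordinate with $dp/du\approx1$, and $V=p^2-h_1^2$. The $p$-derivatives of $h_1$ are $\ll1$, so $d^2V/dp^2=2+o(1)$. The unique critical point satisfies $p=h_1\,dh_1/dp$, and the critical value is $-g^2=-(1+o(1))h_1^2$. Take for $Q$ an analytic square root of $V+g^2$.
\end{proof}

\subsection{Normal form of a block}\label{NF}
Fix a peaked solution at $(x,z)$, with $\Im z\geq0$. Minimize $\|2x+r\alpha\|$ over $|r|\le R/8$ in Type I, and over $|r|\le q/2$ in Type II.

If the minimum is $\gtrsim1$, call $x$ \emph{nonresonant} and reset $r=0$. Otherwise it is $\ll1$, and after a reflection we may assume $r\ge0$. We then speak of an \emph{edge} if $r=o(N)$, and of a \emph{pair} if $r\ge cN$.

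The \emph{peak sites} are $\{0,r\}$ in Type I and $\{0,r\}+q\Z$ in Type II. Let $|n|\le r+R/9$ in Type I, and $n=O(K)$ in Type II. After enlarging $\sigma$,
\begin{equation}\label{nonres}
\begin{aligned}
\|n\alpha\|&\ge e^{-\sigma}&&\text{unless $n=0$ (in Type II, $n\in q\Z$)},\\
\|2x+n\alpha\|&\ge e^{-\sigma}&&\text{unless $x$ is resonant and $n=r$ (in Type II, $n\in r+q\Z$)}.
\end{aligned}
\end{equation}

We describe phases $x'$ near $x$ by a coordinate $\xi$. In the resonant cases, $\xi=x'-x_c$, where $2x_c+r\alpha\in\Z$ and $x-x_c\ll1$. The reflection $n\mapsto r-n$ then becomes $\xi\mapsto-\xi$. In the nonresonant case we put $\xi=x'-x+1$. Thus $\xi\approx1$ there, and the same formulas will cover all three cases.

In Type II put $n_-=r-q$ and $n_+=q$. In Type I we will choose $n_\pm$ with $-n_-$ and $n_+-r$ equal to $R/10+O(1)$. Eliminate the boxes $(n_-,0)$ and $(r,n_+)$ from $z-\hat H$ on $(n_-,n_+)$ by a Schur complement. This leaves a matrix on the \emph{block} $[0,r]$. Its determinant and corner cofactors are
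\[
\Delta=\frac{P(n_-,n_+)}{P(n_-,0)P(r,n_+)},\quad A=\frac{P(n_-,r)}{P(n_-,0)},\quad B=\frac{P(0,n_+)}{P(r,n_+)},\quad a=\lambda^r .
\]
The Desnanot--Jacobi identity gives
\begin{equation}\label{DJ}
AB=a^2+\Delta\,P(0,r).
\end{equation}

\begin{proposition}\label{model}
On a bidisc around $(x,z)$ of some radius $\rho\approx1$, $\rho\le1/N$, the following hold.
\begin{enumerate}
\item $P(n_-,0)$ and $P(r,n_+)$ are units. For a pair, so is $P(0,r)$.
\item $\Delta=\mathrm{unit}\cdot(\xi^2-Z)$ for an analytic function $Z$ of the energy, and $|A|+|B|\lesssim a+|\xi|+|Z|^{1/2}$.
\item In the resonant cases, $\Delta$ is even and $B(\xi)=A(-\xi)$. For a pair, $\partial_\xi A$ is a unit and $A-B\approx\xi$.
\item If $(x,z)$ is real, then $Z=Q^2-g^2$, where $Q$ is real-analytic, $Q'$ is a unit, and $g\approx a$. For a pair, $\partial_zA$ is then a unit.
\end{enumerate}
\end{proposition}
\begin{proof}
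\textbf{Step 1: boxes between peak sites.} Let $(n_1,n_2)$ have length at least $cN$ and contain no peak site, and let $n_1$ be a peak site. Let $\chi$ be the solution with $\chi_{n_1}=0$ and $\chi_{n_1+1}=1$, so that $\chi_n=\lambda^{n_1+1-n}P(n_1,n)$. Put $X=|\chi_{n_2}|+|\chi_{n_2-1}|$. Choose $\ell=o(N)$ with $\sigma=o(\ell)$.

Let $n$ be at distance at least $3C_1\ell$ from both ends. By \eqref{nonres}, Lemma \ref{lag}(2) applies to $y=x+n\alpha$. So \eqref{G} gives $j_1,j_2\in[\ell/L,C_1\ell]$ with
\[
|\chi_n|\le\tfrac14e^{-L'j_1}|\chi_{n-j_1}|+\tfrac14e^{-L'j_2}|\chi_{n+j_2}|,\qquad L'=L-O(\sigma/\ell).
\]
The one-step transfer matrices are bounded, so the maximum principle gives
\begin{equation}\label{patch}
|\chi_n|\le e^{C_2\ell}\big(e^{-L'(n-n_1)}+Xe^{-L'(n_2-n)}\big),\qquad n_1\le n\le n_2.
\end{equation}

Within $O(\ell)$ of a peak site, the potential differs by $\oo(1)$ from a shifted or reflected copy of the potential near $0$. Hence there is a solution equal to $1$ at that site and bounded by $2$ on that neighbourhood. Take such a solution at $n_1$. Its Wronskian with $\chi$ has modulus $1$, so $|\chi_n|+|\chi_{n+1}|\ge\frac12$ at $n=n_1+\lceil C_3\ell\rceil$. For large $C_3$, \eqref{patch} forces $X\gtrsim\lambda^{n_1-n_2}$. That is,
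\[
|P(n_1,n_2)|+|P(n_1,n_2-1)|\gtrsim1.
\]
Suppose that $n_2$ is also a peak site, and take such a solution at $n_2$. Evaluate its Wronskian with $\chi$ at $n_2-\lceil C_3\ell\rceil$ and use \eqref{patch}. The Wronskian is at most $X/2$, so $|\chi_{n_2-1}|\le2|\chi_{n_2}|+X/2$. Hence $|\chi_{n_2}|\ge X/6$ and $P(n_1,n_2)\approx1$.

This argument and its mirror image prove (1) at the centre, for a suitable choice of $n_\pm$ in Type I. In the resonant cases we may take $n_-=r-n_+$, because $\xi\ll1$ at the centre. This gives the symmetries in (3).

For an edge we also have $P(0,n_+)\approx1$. Indeed, \eqref{G} for the peaked solution gives $|P(1,n_+)|\le|P(0,n_+)|/\lambda+\oo(1)$. These two determinants produce $P(r,n_+)\approx1$ in $r=o(N)$ steps of the three-term recursion.

\textbf{Step 2: transversality.} Put $n'=r$ for a pair and $n'=n_+$ otherwise, and let
\[
F=\frac{P(n_-,n')}{P(n_-,0)P(0,n')}.
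\]
Up to a unit, $F$ equals $A$ for a pair and $\Delta$ otherwise. By \eqref{G}, $F\ll1$ at the centre. Let $\psi$ vanish at $n_-$ and $n'$, with $\psi_0=1$ and $(z-\hat H)\psi=F\delta_0$ between them. Then $\psi_n\lesssim\lambda^{|n|}$ and $\partial_zF=\sum\psi_n^2$. So $\partial_zF\approx1$ at a real centre.

Choose $\sigma_1=o(N)$, $\sigma_1\geq\sigma$, so that all the losses so far are at most $e^{\sigma_1}$ on the bidisc of radius $e^{-\sigma_1}$. Put $y=x+e^{-\tau}$, where $\tau=C\sigma_1$ with $C$ large. Choose a new $\ell=o(N)$ with $\tau=o(\ell)$. By \eqref{nonres}, $d(y)\ge e^{-2\tau}/2$ for an edge, and $d(y)\ge e^{-\tau-\sigma}/2$ otherwise. On the box given by Lemma \ref{lag}(2), Cramer's rule for $\psi$ reads
\[
P(n_1,n_2)=\lambda^{-n_1}P(0,n_2)\psi_{n_1}+\lambda^{n_2}P(n_1,0)\psi_{n_2}+P(n_1,0)P(0,n_2)F .
\]
The first two terms are at most $e^{O(\sigma_1)-\ell}$. Hence $|F(y,z)|\ge e^{-O(\sigma)}d(y)$.

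Now use Taylor's formula. Except for an edge, the remainder after the linear term is $e^{O(\sigma_1)-2\tau}$, so $\partial_\xi F\approx1$. For an edge, expand the even function $\Delta$ in $W=\xi^2$. The remainder is $e^{O(\sigma_1)-4\tau}$, so $\partial_W\Delta\approx1$.

\textbf{Step 3: conclusion.} For a pair, $A\ll1$ and $\partial_\xi A\approx1$ at the centre. Then $\partial_W\Delta\approx1$, by \eqref{DJ}. In all three cases the implicit function theorem gives the factorization in (2). In the nonresonant case we use that $\xi$ is near $1$.

The bound on $A$ and $B$ is trivial if $a\approx1$. For a pair it follows from \eqref{DJ} and $A-B\approx\xi$. For a pair, (4) is Lemma \ref{two} with $f=A$ and $h=a$. In the other cases $Z'$ is a unit, and we take $Q=\sqrt{1+Z}$ and $g=1$.
\end{proof}

\subsection{The chain}\label{chain}
Write $\zeta^2=Z$. In Type II put
\[
J=\lfloor\rho^2/s\rfloor,\qquad b=\lambda^{q-r},\qquad \kappa=\lambda^q/s^2+b/s .
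\]
By \eqref{key}, $\kappa\ll1$ and $K\ll J$.

The block $[jq,jq+r]$ is a translate of $[0,r]$, with coordinate $\xi_j=\xi+j\tilde s$. So Proposition \ref{model} applies to all blocks with $|j|\le3J$, on the bidisc of radius $\rho/2$. Eliminating the boxes between these blocks gives a block Jacobi matrix with couplings $\approx b$. The corner entries of the inverse of block $j$ are $B_j/\Delta_j$, $A_j/\Delta_j$ and $a/\Delta_j$.

For a solution $\chi$, put $X_j=|\chi_{jq}|+|\chi_{jq+r}|$. Then
\begin{align}
\Delta_jX_j&\lesssim b\,(a+|\xi_j|+|\zeta|)(X_{j-1}+X_{j+1}),\label{blk}\\
\chi_n&\lesssim\lambda^{n-r-jq}X_j+\lambda^{(j+1)q-n}X_{j+1},\qquad jq+r<n<(j+1)q.\label{btw}
\end{align}
Inside block $j$ we have $\chi_n\lesssim X_j+bX_{j+1}$. This follows from \eqref{G} for a pair, and from $o(N)$ steps of the equation for an edge. In Type I the same estimates hold for the single block $j=0$, with $b=\lambda^{R/10}$ and $X_{\pm1}=|\chi_{n_\pm}|$.

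In Type II, call block $j$ \emph{free} if $\min_\pm|\xi_j\pm\zeta|\gtrsim s$. Then $\Delta_j\gtrsim s(s+|\xi_j|+|\zeta|)$, so the corner entries of its inverse are $\lesssim\kappa/b$. This has two consequences.

\smallskip
\noindent\textbf{(E1)} If block $j$ is free, then $X_j\lesssim\kappa(X_{j-1}+X_{j+1})$. In particular, if $|\chi|\le1$ and $X_j\gtrsim1$, then $\min_\pm|\xi_j\pm\zeta|\ll s$.

\smallskip
\noindent\textbf{(E2)} A string of free blocks can be eliminated by a Neumann series. Its inverse is bounded by $e^{O(q)}$. Its determinant is $\prod\Delta_j$, up to a factor $e^{o(N)}$ per block. It changes the corner entry of an adjacent block by an amount $\lesssim b\kappa$. Eliminating strings on both sides of block $0$ therefore replaces $\Delta,A,B$ by analytic functions
\[
\tilde\Delta=\Delta+\oo\big(s(s+|\xi|+|\zeta|)\big),\qquad \tilde A=A+\oo(s),\qquad \tilde B=B+\oo(s).
\]
A block with one end site deleted may serve as the end of a string, provided its determinant ($A_j$ or $B_j$) is $\gtrsim s$.

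\subsection{Decay of Bloch vectors}

\begin{proposition}\label{decay}
There are $c,C>0$ with the following property. For $E\in\Sigma$ and small $y>0$, the Bloch vector at $E+iy$, normalized by $\max|\varphi_n|=1$, satisfies
\[
|\varphi_n|\le y^{-C}e^{-c|n|},\qquad \int_0^1\ln|u|\,d\theta\ge C\ln y .
\]
\end{proposition}
\begin{proof}
Let the maximum be at $n_0$, and let $\chi_n=\varphi_{n_0+n}/\varphi_{n_0}$. This is a peaked solution. Put $c_1=(L-2\beta)/4$. We claim that $|\chi_n|\le e^{-c_1|n|/3}$ whenever $y$ is small and $|n|\ge C\ln(1/y)$.

If not, there is a sequence of counterexamples with $y\to0$, $K=|n|$ and $\ln(1/y)=o(K)$. Along it, $t=\Im w\ge e^{-o(K)}$. Apply Proposition \ref{model} to $\chi$.

If $N\ge cK$, the phase is nonresonant, since $t\gtrsim1$. In Type I, \eqref{btw} then gives $\chi_n\lesssim\lambda^{|n|}$. In Type II, (E1) lets us choose $\zeta$ with $\xi-\zeta\ll s$. Among the blocks with $|j|\leq J$, all are free except $0$ and possibly one block $m\neq0$, for which $2\xi+m\tilde s\ll s$. By (E1) and the maximum principle,
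\begin{equation}\label{Xj}
X_j\le2\big(e^{-c_1q|j|}+X_me^{-c_1q|j-m|}+e^{-c_1q(J-|j|)}\big),
\end{equation}
where the middle term is absent if there is no such $m$. In the nonresonant case there is none, and \eqref{btw} gives $\chi_n\lesssim e^{-c_1|n|}$.

It remains to treat $q=o(K)$, where factors $e^{O(q)}$ are harmless. If $m$ does not exist, or if $|m|q<K/2$, then \eqref{Xj} gives $|\chi_n|\le e^{-c_1K/2+o(K)}$.

Otherwise, eliminate the blocks $0<|j|\le i=\lfloor|m|/2\rfloor$. This gives an even function $\tilde\Delta$, with $\partial_\xi\tilde\Delta\approx\xi\gtrsim s$ nearly constant on a disc of radius $\approx s$ around $\xi$. The boundary terms pass through $i$ free blocks. Applying the same elimination around block $m$, we get
\[
|\tilde\Delta(\xi)|+|\tilde\Delta(\xi_m)|X_m\le e^{O(q)-c_1qi}.
\]
Now $\tilde\Delta(\xi_m)=\tilde\Delta(\xi-D)$ with $D=2\xi+m\tilde s$, and $2t\le|D|\ll s$. So $\tilde\Delta(\xi_m)\gtrsim st$. Therefore $X_m\le e^{-c_1q|m|/2+o(K)}$, and \eqref{Xj} again gives $|\chi_n|\le e^{-c_1K/2+o(K)}$. Each case contradicts the choice of the sequence, so the claim holds.

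Thus $\tilde u=e^{-2\pi in_0\theta}u$ is bounded by $y^{-C}$ on a fixed strip, and $\max_\R|\tilde u|\ge1$. Apply the $L^1$ Harnack inequality to the nonnegative superharmonic function $\ln(y^{-C}/|\tilde u|)$. It shows that the convex function $\eta\mapsto\int\ln|\tilde u(\theta+i\eta)|\,d\theta$ is $O(\ln(1/y))$ on a fixed interval around $0$. Its slope at $0$ is then also $O(\ln(1/y))$. This slope is $2\pi n_0$, because $u$ has winding number $0$. Hence $|n_0|\le C\ln(1/y)$, and the proposition follows.
\end{proof}

\section{Asymptotic formula for the Lyapunov exponent}

\begin{proposition}\label{main}
Let $t=\Im w(E+i\e)$. As $\e\to0$, uniformly in $E\in\Sigma$,
\[
\e=\Phi_E(t)\,\e^{o(1)},\qquad t\le\e^{1/2+o(1)} .
\]
\end{proposition}

Each case of the proof ends with the following computation.

\begin{lemma}\label{Q}
Let $Z=Q^2-g^2$, with $g\geq0$ and $Q$ real-analytic. Assume that $Q'=(1+o(1))Q'(E)\approx1/v$ on $[E,E+i\e]$. Let $d\geq0$, and suppose that
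\[
Z(E+i\e)-Z(E)\approx t(t+d),\qquad Z(E)-d^2\ll(g+t+d)^2 .
\]
Then $\e\approx v\,t(t+d)/(g+t+d)$.
\end{lemma}
\begin{proof}
The increment of $Q$ is almost purely imaginary, and its modulus is $Y\approx\e/v$. Hence $Y(|Q(E)|+Y)\approx t(t+d)$. If $g+d\gtrsim t$, then $Q(E)\approx g+d$, and so $Y\approx t(t+d)/(g+d)$. If $g+d\ll t$, then $Q(E)\ll t$, and so $Y\approx t$.
\end{proof}

\subsection{Identifying the phase}
Take a sequence $(E,\e)$, put $K=\ln(1/\e)$, and let $M$ be large. Apply Proposition \ref{model} to a real peaked solution at $(x,E)$. Choose $\ell=o(N)$ with $\sigma+\ln(1/\rho)=o(\ell)$.

By Proposition \ref{decay}, $n_\ell=O(\ell)$ in Lemma \ref{lag}. Lemmas \ref{lag}(1) and \ref{cone} then give a sign and an integer $k_0=O(\ell)$ such that
\begin{equation}\label{lab}
x(y):=\pm w(E+iy)+k_0\alpha=x+O(e^{-\ell/6})\pmod1,\qquad0\le y\le e^{-\ell}.
\end{equation}
Let $\xi(y)$ be the coordinate of $x(y)$, and put $d=|\xi(0)|$. Note that $\xi(0)$ is real. By Lemma \ref{cone},
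\begin{equation}\label{incr}
\xi(\e)-\xi(0)\approx t,\qquad\xi(\e)^2-\xi(0)^2\approx t(t+d),\qquad |\xi(y)|\ge cd .
\end{equation}
Shifting, and possibly reflecting, the Bloch vector gives a solution $\chi^y$ at $(x(y),E+iy)$. It satisfies $\max|\chi^y|=1$ and $|\chi_n^y|\le y^{-C}e^{-c|n|}$.

We show next that
\begin{equation}\label{ans1}
\e\approx\frac{t(t+d)}{a+t+d},
\end{equation}
except in case (e) below, where one more factor appears.

\subsection{Type I}
Put $y_*=\e^{300}$. For $M$ large, \eqref{apr} and Lemma \ref{cone} give $\xi(y_*)=\xi(0)+O(\e^{50})$. For $y\in\{y_*,\e\}$, the maximum of $\chi^y$ lies at a site $O(K)$, far from $n_\pm$. So $X_0\gtrsim1$, and \eqref{blk} gives $\xi(y)^2-Z(E+iy)=O(\e^{50})$. Since $t\ge c\e$, \eqref{incr} and Lemma \ref{Q} give \eqref{ans1}.

\subsection{Type II}
Call a quantity \emph{negligible} if it is smaller than every fixed power of $\e s$. Put $\ell_*=\rho^3q'$ and $y_*=e^{-\ell_*}$. Then $K\ll\ell_*=o(Jq)$.

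The scale $\ell_*$ is of Type I, since $\ln(q'/\ell_*)=o(q)$. So \eqref{apr} applies to it, and $\xi(y_*)-\xi(0)$ is negligible. For $y_*\le y\le e^{-\ell}$, the vector $\chi^y$ is negligible on $|n|\ge Jq/2$.

\textbf{Step 1: the resonant block stays at $0$.} For each such $y$, some block with $|j|\leq J$ has $X_j\gtrsim1$. By (E1), there is $\eta\ll1$ such that
\begin{equation}\label{rough}
\min_{|j|\le J,\,\pm}|\xi(y)+j\tilde s\pm\zeta(y)|\le\eta s .
\end{equation}
Here $\zeta(y)$ is a continuous square root of $Z(E+iy)$. It exists because $Q(E+iy)$ is not real. At $y=e^{-\ell}$, the maximum of $\chi^y$ is at a site $O(\ell)$, so $X_0\gtrsim1$. We may therefore choose the root so that $|\xi-\zeta|\le\eta s$ there. We claim that
\begin{equation}\label{track}
|\xi(y)-\zeta(y)|\le13\eta s,\qquad y_*\le y\le e^{-\ell}.
\end{equation}

Let $y_1$ be the largest $y$ with $|\xi-\zeta|=2\eta s$; if there is none, we are done. At $y_1$, \eqref{rough} must hold with the plus sign, so $|2\xi(y_1)+j\tilde s|\le3\eta s$ for some $j$. In particular $t(y_1)\le\frac32\eta s$. Lemma \ref{cone} then gives $|\xi(y)+j\tilde s/2|\le6\eta s$ for all $y\le y_1$. By \eqref{rough}, $\zeta(y)$ remains within $7\eta s$ of the set $j\tilde s/2+s\Z$. By continuity it remains that close to the single point $-j\tilde s/2$. This proves \eqref{track}.

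In particular,
\begin{equation}\label{rough2}
\xi(y)^2-Z(E+iy)\ll s(s+|\xi(y)|).
\end{equation}
Up to negligible errors, the relations at $y_*$ also hold at $y=0$.

\textbf{Step 2: the dominant site.} We claim that if $d\gtrsim s$, then
\begin{equation}\label{dom}
B\approx a+d\quad\text{at }(\xi(0),E).
\end{equation}
If $a\gtrsim d$, this follows from \eqref{DJ}, \eqref{rough2} and $A,B\lesssim a$.

If $a\ll d$, we have a pair. For every $y\in[y_*,e^{-\ell}]$, we have $AB\ll\xi(y)^2$ and $A-B\approx\xi(y)$. So one of $A,B$ is $\ll\xi(y)$ and the other is $\approx\xi(y)$. By continuity, the same one is small for all $y$.

At $y=e^{-\ell}$, the maximum of $\chi^y$ is within $o(N)$ of $0$. So \eqref{G}, on the boxes $(n_-,0)$ and $(0,r)$, gives $\chi_0^y\gtrsim1$. The Schur complement equation at site $0$ gives $A\chi^y_0\lesssim a+b\ll\xi(y)$. Thus $A$ is the small one, and \eqref{dom} follows.

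\textbf{Step 3: solving the chain.} Let $D=\min_{|j|\le J}|2\xi(0)+j\tilde s|$, attained at $j=m$.

\smallskip
\emph{(a) $t\gtrsim s$.} The error in \eqref{rough2} is $\ll t(t+d)$. So \eqref{incr} and Lemma \ref{Q} give \eqref{ans1}.

\smallskip
In the remaining cases $t\ll s$. We work on a bidisc of a suitably small radius $s_1\approx s$. By \eqref{track}, the points with $y\le\e$ lie within $\oo(s)$ of its centre. We restrict $z-\hat H$ to a box ending at sites where $\chi^y$ is negligible, and eliminate everything except block $0$, or except two sites. By (E2), the retained components of $\chi^y$ have norm at least $e^{-O(q)}$. The determinant of the reduced matrix is therefore negligible at $y=y_*$ and at $y=\e$.

When $d\gtrsim s$, we use $\zeta$ as a coordinate in place of $z$, through $Q=\pm\sqrt{g^2+\zeta^2}$. For $|\zeta-\xi(0)|<s_1$ this gives
\[
dz/d\zeta\approx v:=d/(a+d).
\]

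\emph{(b) $D\gtrsim s$.} Then $d\gtrsim s$, and the blocks $0<|j|\le J$ are free on the bidisc $|\xi-\xi(0)|,|\zeta-\xi(0)|<s_1$. Eliminating them gives
\[
\tilde\Delta=\mathrm{unit}\cdot d\,\big(\xi-\zeta+\oo(s)\big).
\]
By Cauchy's estimates, the error term has Lipschitz constant $\ll1$. So $\zeta(\e)-\zeta(y_*)\approx t$, and $Z(E+i\e)-Z(E)\approx td$. Lemma \ref{Q} gives \eqref{ans1}.

\smallskip
\emph{(c) $D\ll s$, $m=0$ and $a\gtrsim s$.} Use the coordinates $W=\xi^2$ and $Z$, with $|W|,|Z|<s_1^2$. The blocks $0<|j|\le J$ are free and $\tilde\Delta$ is even, so
\[
\tilde\Delta=\mathrm{unit}\cdot\big(W-Z+\oo(s^2)\big).
\]
As in (b), the increments of $Z$ and $W$ are comparable. Now \eqref{incr} and Lemma \ref{Q} give \eqref{ans1}.

\smallskip
\emph{(d) $D\ll s$, $m=0$ and $a\ll s$.} This is a pair. On $|\xi|,|z-E|<s_1$, eliminate the same blocks and also the box $(0,r)$. The reduced determinant is $\tilde A(\xi)\tilde A(-\xi)-a^2$, up to a unit. Apply Lemma \ref{two} with $f=\tilde A$ and $h=a$. It gives $\xi^2=\tilde Q(z)^2-\tilde g^2$ up to a negligible error, with $\tilde Q'\approx1$ and $\tilde g\approx a$. Lemma \ref{Q} gives \eqref{ans1}.

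\smallskip
\emph{(e) $D\ll s$ and $m\ne0$.} Here $d\approx|m|s$. Put
\[
k=r+mq,\qquad\omega=\xi+m\tilde s/2,\qquad u=\zeta+m\tilde s/2,
\]
and work on $|\omega|,|u|<s_1$. By \eqref{dom}, $B\approx a+d$ on this bidisc.

Take the blocks from $\min(0,m)-J$ to $\max(0,m)+J$. This configuration is symmetric under $n\mapsto k-n$, which acts by $\omega\mapsto-\omega$. All blocks except $0$ and $m$ are free. Block $0$ without the site $0$ has determinant $B(\omega)$, and block $m$ without the site $k$ has determinant $B(-\omega)$. By (E2) we can eliminate all sites except $0$ and $k$. The reduced matrix is
\[
\begin{pmatrix}f(\omega,u)&-T\\-T&f(-\omega,u)\end{pmatrix},\qquad
\frac fv=\frac{\tilde\Delta}{v\tilde B}=\mathrm{unit}\cdot(\omega-u)+\oo(s),\qquad T=\frac{\lambda^{|k|}}{P_k}.
\]
Here $P_k$ is the determinant of the box between $0$ and $k$, which is even in $\omega$.

That box contains $|m|-1$ full blocks, with $\Delta_j\approx|j||j-m|s^2$. If $m>0$, it also contains the two shortened blocks. Hence, throughout the bidisc,
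\[
\frac{|T|}v=\frac{\lambda^{|k|}(a+d)^{-\operatorname{sgn}m}}{d\,(|m|-1)!^2\,s^{2|m|-2}}\;e^{o(N)|m|}.
\]
Put $S=\ln(q'/|k|)=-\ln(|m|s)+O(\ln q)$. Then $-\ln(a+d)=\min\{Lr,S\}+o(N)$ and $|k|=|m|q+r\operatorname{sgn}m$. Stirling's formula and \eqref{hk} now give
\[
|T|/v=h_k\,e^{o(N)|m|}.
\]
This is $\ll s$, by Lemma \ref{H}(3).

Apply Lemma \ref{two} to $f/v$ and $T/v$. It gives $\omega^2=\tilde Q^2-\tilde g^2$ up to a negligible error, with $d\tilde Q/dz\approx1/v$ and $\tilde g=h_ke^{o(N)|m|}$. By Lemma \ref{cone}, the increment of $\omega^2$ is $\approx t(t+D)$. Lemma \ref{Q} yields
\begin{equation}\label{ans2}
\e\approx t\cdot\frac d{a+d}\cdot\frac{t+D}{\tilde g+t+D}.
\end{equation}
We may replace $\tilde g$ by $h_k$ at the cost of a factor $e^{o(K)}$. This is clear if $|m|q=O(K)$. If $|m|q/K\to\infty$, both numbers are smaller than $t$.

\subsection{Proof of Proposition \ref{main}}\label{cmp}
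Each of \eqref{ans1} and \eqref{ans2} implies $\e\gtrsim t^2$. For \eqref{ans2} we use $v\gtrsim s$ and $\tilde g+t+D\ll s$. This proves the second assertion.

It remains to compare with $\Phi_E(t)$. By \eqref{lab}, $d_k=\|2x(0)+k'\alpha\|$ with $k'=\mp k-2k_0$. As $t\ge c\e$, only labels $k=O(K)$ give factors smaller than $1$. For these labels $h_k\approx h_{k'}$, by Lemma \ref{H}.

If $k'$ is not one of the exceptions in the second line of \eqref{nonres}, then $d_k\ge e^{-\sigma}/2$. Its factor is then $1$ unless $k=O(\sigma)$. By Lemma \ref{sigma}(3), the product of all these factors is at least $e^{-O(\sigma)}$.

In the resonant cases, the label $k'=r$ gives a factor $\approx(t+d)/(a+t+d)$. In the nonresonant case this expression is $\approx1$.

In Type II, a label $k'=r+jq$ with $j\ne0$ has $h_k\ll s$. Its factor is therefore $1$, except in case (e) with $j=m$. There it matches the last factor of \eqref{ans2}. Since $N=O(K)$, we conclude that $\e=\Phi_E(t)e^{o(K)}$. \qed

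\section{Exact local distribution of the spectral measure}

\begin{proposition}\label{meas}
Write $I_\e=(E-\e,E+\e)$ and $\gamma_\e=\gamma(E+i\e)$. Uniformly in $E\in\Sigma$ and $\theta$,
\[
\nu(I_\e)=\gamma_\e\,\e^{o(1)},\qquad\mu_\theta(I_\e)\le C\gamma_\e\ln(1/\e).
\]
If $\beta=0$, then also $\mu_\theta(I_\e)=\gamma_\e\,\e^{o(1)}$.
\end{proposition}
\begin{proof}
\textbf{The density of states.} Since $\gamma(E)=0$,
\begin{equation}\label{th}
\gamma_\e=\frac12\int\ln\Big(1+\frac{\e^2}{(E'-E)^2}\Big)d\nu(E').
\end{equation}
So $\nu(I_\e)\le C\gamma_\e$. By Proposition \ref{main}, also $\nu(I_\e)\le\e^{2/5}$ for small $\e$.

Fix a small $\eta>0$ and put $\e'=\e^{1+\eta}$. By Lemma \ref{cone}, $\gamma_{\e'}\ge\e^\eta\gamma_\e$, and $\nu(I_r)\le C(r/\e)\gamma_\e$ for $r\ge\e$. Split the integral \eqref{th} for $\gamma_{\e'}$ into three parts:
\begin{itemize}
\item the complement of $I_\e$ contributes $O(\e^{2\eta}\gamma_\e)$, by dyadic summation;
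\item $I_{\e^4}$ contributes $O(\e^{3/2})$;
\item the rest contributes at most $C\nu(I_\e)\ln(1/\e)$.
\end{itemize}
As $\gamma_\e\ge c\e$, we get $\nu(I_\e)\ge\e^{\eta+o(1)}\gamma_\e$. Now let $\eta\to0$.

\textbf{The upper bound for $\mu_\theta$.} Put $K=\ln(1/\e)$ and $z=E+i\e$. By Lemma \ref{bloch} and the evenness of the potential,
\[
G(\theta):=\langle\delta_0,(H_\theta-z)^{-1}\delta_0\rangle=u(\theta)u(-\theta)/\mathcal W,
\]
where the Wronskian $\mathcal W$ does not depend on $\theta$. Since $|G|\le1/\e$, Proposition \ref{decay} gives $|\mathcal W|\ge\e^C$, and then $|\hat G_n|\le\e^{-C}e^{-c|n|}$. So $p=\Im G>0$ is within $\e^{10}$ of a trigonometric polynomial of degree $n_\e=O(K)$. Moreover
\[
c\,\nu(I_\e)/\e\le\int p\,d\theta=\partial_\e\gamma_\e\le\gamma_\e/\e .
\]
The supremum of a trigonometric polynomial of degree $n$ is at most $2n+1$ times its $L^1$ norm. Thus $p\le CK\gamma_\e/\e$. The bound follows, since $\mu_\theta(I_\e)\le2\e\,(p(\theta)+p(\theta+\alpha))$.

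\textbf{The lower bound for $\beta=0$.} For $|j|\le n_\e$, the vector $\delta_j$ is a combination of $\delta_0$ and $\delta_1$ whose coefficients are polynomials in $H_\theta$. These polynomials are transfer matrix entries, so they are at most $e^{o(K)}$ on $\Sigma$. Since $p(\theta+j\alpha)=\e\|(H_\theta-z)^{-1}\delta_j\|^2$, we obtain
\[
p(\theta+j\alpha)\le e^{o(K)}\big(p(\theta)+p(\theta+\alpha)\big).
\]
The scale is of Type I. By Lemma \ref{sigma}(3), trigonometric interpolation at the points $\theta+j\alpha$, $|j|\leq n_\e$, has norm $e^{o(K)}$. So $p(\theta)+p(\theta+\alpha)\ge e^{-o(K)}\int p$. That is,
\[
\int\frac{\e^2\,d\mu_\theta(E')}{(E'-E)^2+\e^2}\ge\gamma_\e\,\e^{o(1)}.
\]
Use this at $\e'=\e^{1+\eta}$, where the right side is at least $\e^{\eta+o(1)}\gamma_\e$. By the upper bound already proved, the complement of $I_\e$ contributes $O(K\e^{2\eta}\gamma_\e)$. Hence $\mu_\theta(I_\e)\ge\e^{\eta+o(1)}\gamma_\e$.
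\end{proof}

\section{Proof of the main theorems}\label{S6}

\subsection{Proof of Theorems \ref{T2} and \ref{T3}(1)}
The ratio $\Phi_E(t)/t$ is nondecreasing, so Proposition \ref{main} gives $\gamma_\e=\tau\e^{o(1)}$. Theorem \ref{T2} now follows from Proposition \ref{meas}.

The bound $\gamma_\e\le\e^{1/2+o(1)}$ gives Theorem \ref{T3}(1) for $\lambda<1$. The case $\lambda>1$ follows from the duality $\N_\lambda(\lambda E)=\N_{1/\lambda}(E)$. \qed

\subsection{Proof of Theorem \ref{T1}}
Only Type I occurs. By Section \ref{cmp} and Lemma \ref{H}(2), we may replace $\Phi_E(t)$ in Proposition \ref{main} by
\[
\inf_k\;t\min\{1,(t+d_k)\lambda^{-|k|}\}.
\]
For each $k$, this expression equals $\e$ when $t$ is comparable to $\e\max\{1,\lambda^{|k|}/(d_k+\sqrt{\e\lambda^{|k|}})\}$. The $k=0$ term of the supremum in \eqref{f0} is bounded below. So Proposition \ref{meas} gives \eqref{f0}.

The supremum is at most $\e^{-1/2}$. If some $d_k=0$, it is at least $c\e^{-1/2}$, which gives the second line of \eqref{dims}.

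Suppose that no $d_k$ vanishes, and write $d_k=e^{-\delta_k|k|}$. If $\delta_k\le L$, the $k$-th term is at most $1$. If $\delta_k>L$, its effect on the exponent is largest near $\e=d_k^2\lambda^{-|k|}$, where it gives the exponent $\delta_k/(2\delta_k-L)$. Each fixed term stays bounded as $\e\to0$. This gives $\underline D$.

If only finitely many $k$ have $\delta_k>L$, the supremum is bounded and $\overline D=1$. Otherwise take $\e=\lambda^{|k|}$ for such $k$. The terms with $|k'|\ge|k|$ are at most $1$. The others have $d_{k'}\ge\|(k-k')\alpha\|-d_k\ge e^{-o(|k|)}$. So again $\overline D=1$. \qed

\subsection{Proof of Theorem \ref{T4}}
Choose denominators $Q_i$ with $Q_{i+1}/Q_i\to\infty$ and $s_i=\|Q_i\alpha\|=e^{-(\beta+o(1))Q_i}$. Put $k_i=Q_1+\dots+Q_i$, and choose $E\in\Sigma$ with $\N(E)\equiv\lim k_i\alpha\pmod1$. Then
\[
d_{k_i}=(1+o(1))s_{i+1},\qquad h_{k_i}=e^{-(L-\beta+o(1))Q_i}.
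\]
If $\N(E)\equiv k\alpha$, then $\|(k-k_i)\alpha\|\le2s_{i+1}$ with $k_i=o(Q_{i+1})$. This contradicts $\beta<\infty$.

Let $h_{k_{i+1}}\le t\le h_{k_i}$ and $T=\ln(1/t)$. Keeping only the factors $k_{i-1}$ and $k_i$ of $\Phi_E$, we get
\[
-\ln\Phi_E(t)\ge T+\min\{T,\beta Q_{i+1}\}-(L-2\beta)Q_i-o(T).
\]
If $T\le\beta Q_{i+1}$, use $Q_i\le(T+o(T))/(L-\beta)$. Otherwise use $Q_i=o(T)$ and $Q_{i+1}\ge(T-o(T))/(L-\beta)$. In both cases the right side is at least $LT/(L-\beta)-o(T)$. Theorem \ref{T2} gives $\overline D\nu(E)\le1-\beta/L$. \qed

\subsection{Proof of Theorem \ref{T3}(2)}
By duality we may assume $\lambda\le1$. Put $E_+=\max\Sigma$. Take denominators $q\to\infty$ with $s=\|q\alpha\|\le\lambda^{q/2}e^{-cq}$.

\textbf{Step 1: an operator inequality.} Since $E_+-\hat H_0\geq0$ and $\lambda>0$, there is a positive solution $\phi$ at $(0,E_+)$. For finitely supported $f$, put $F=f/\phi$. The ground state representation is
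\[
\langle f,(E_+-\hat H_0)f\rangle=\sum_j\mathcal E_j,\qquad\mathcal E_j=\lambda\phi_j\phi_{j+1}|F_{j+1}-F_j|^2 .
\]
Reduction of order and \eqref{up} give
\[
\phi_n\phi_{n+q}\sum_{j=n}^{n+q-1}\frac1{\lambda\phi_j\phi_{j+1}}=\lambda^{-q}P_0(n,n+q;E_+)\le\lambda^{-q}e^{o(q)}.
\]
By the Cauchy--Schwarz inequality,
\[
-2\Re\big(f_n\overline{f_{n+q}}\big)\le\phi_n\phi_{n+q}|F_{n+q}-F_n|^2\le\lambda^{-q}e^{o(q)}\sum_{j=n}^{n+q-1}\mathcal E_j .
\]
Sum over $n$ and take the Fourier transform. This gives an inequality on $L^2(\R/\Z)$. Test it on functions supported in short intervals around finitely many points $\theta+n\alpha$. We obtain, for every $\theta$,
\begin{equation}\label{ineq}
E_+-H_\theta\ge-2\eta\cos2\pi q(\theta+n\alpha),\qquad\eta=\lambda^qe^{-o(q)}\le1,
\end{equation}
where the right side is a multiplication operator on $\ell^2(\Z)$.

\textbf{Step 2: barriers.} The cosine in \eqref{ineq} is at most $-\frac12$ on intervals of length $1/(3s)+O(1)$, which recur with spacing $1/s+O(1)$. Call them barriers. On a barrier, the restriction of $E-H_\theta$ is at least $\eta$ for all $E\ge E_+$. Conjugating by $e^{\pm\sqrt\eta\,n/2}$ shows that its Green's function is at most $(2/\eta)e^{-\sqrt\eta|n-n'|/2}$.

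Let $E=E_++\e$, and let $\psi>0$ be the solution of $H_\theta\psi=E\psi$ that decays at $+\infty$. The half-line resolvents have norm at most $1/\e$, so $\psi_{n'}\le\psi_n/\e$ whenever $n'>n$. Use this at the far end of a barrier, apply the Green's function bound at its midpoint, and use it once more to reach the next barrier. From one barrier to the next, $\psi$ is multiplied by at most $C\eta^{-1}\e^{-2}e^{-\sqrt\eta/(13s)}$.

We have $\sqrt\eta/s\ge e^{cq/2}$. For $\e=\exp(-\sqrt\eta/(100s))$ it follows that
\[
\gamma(E_++\e)\ge\sqrt\eta/30=\e^{o(1)} .
\]
On the other hand, $\gamma(E_+)=0$ gives
\[
\gamma(E_++\e)=\int\ln\Big(1+\frac\e{E_+-E'}\Big)d\nu(E').
\]
If $\underline D\nu(E_+)>0$, the right side is $O(\e^{c'})$ for some $c'>0$. This is a contradiction. \qed

\end{document}
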